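\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tih}{\tilde h}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Nonstationary systems with critical points]{Loss of memory and moment bounds for nonstationary dynamical systems with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
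We consider a topologically mixing sequence of smooth maps of a compact manifold, with no Markov structure and no assumption on the critical sets. We prove that memory is lost as fast as the volume of the set of non-expanding points decays, and we obtain moment bounds and Gaussian concentration. In dimension one this leads to a topological characterization of exponential memory loss, and to exponential memory loss for Collet--Eckmann sequences of logistic maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,T_2,\ldots$ be maps of a space $X$. For $0\le s\le t$ let $T_{s,t}=T_t\circ\cdots\circ T_{s+1}$ be the evolution from time $s$ to time $t$, so that $T_{s,s}$ is the identity. Such a system rarely has an invariant measure. The role of decay of correlations is played by \emph{loss of memory}: the decay of $|(T_{s,t})_*(\mu-\mu')|$, where $\mu,\mu'$ are initial distributions and $|\cdot|$ is the total variation norm. Rates of memory loss are known, among other cases, for:
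\begin{itemize}
\item expanding and piecewise expanding maps \cite{CR07,GOT13,OSY09},
\item dispersing billiards with moving scatterers \cite{SYZ13},
\item intermittent maps \cite{AHNTV15,KL21,KL24} and heterochaos baker maps \cite{LT26}.
\end{itemize}
These results rest on uniform hyperbolicity, or on an inducing scheme which comes from an explicit Markov structure. Smooth maps with critical points have neither. Each $T_n$ starts new critical orbits, and these orbits interact with the critical points of all later maps.

Our main result, Theorem~\ref{thm:mem}, treats such sequences on any compact manifold. Suppose that, from any initial time, the points which fail to expand at a fixed exponential rate over $n$ steps have volume $O(n^{-\alpha})$ or $O(e^{-cn^\alpha})$. Then topological mixing implies memory loss at a rate of the same form, with the same $\alpha$. Nothing is assumed about the critical sets or about recurrence to them. Theorem~\ref{thm:mom} gives the accompanying moment bounds. Here we state two applications in dimension one, where the expansion hypothesis can be proved rather than assumed.

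A sequence of $C^\infty$ maps is \emph{bounded} if $\sup_n\|T_n\|_{C^r}<\infty$ for each $r$. It is \emph{topologically mixing} if there are a nonempty open set $\Omega$ and a function $N(\eps)$ such that
\begin{equation}\label{eq:mix}
T_{s,s+n}(U)\supset\Omega\quad\text{for all $s\ge0$, $n\ge N(\eps)$ and all balls $U$ of radius $\eps$.}
\end{equation}
It has \emph{logarithmic covering time} if this holds with $N(\eps)=O(\log(1/\eps))$ as $\eps\to0$. It \emph{loses memory exponentially} if for each $\eta\in(0,1]$ there are $C,c>0$ such that
\[
|(T_{s,s+n})_*(\mu-\mu')|\le C(\|\rho\|_\eta+\|\rho'\|_\eta)e^{-cn}
\]
for all $s,n\ge0$ and all probability measures $\mu,\mu'$ with $\eta$-H\"older densities $\rho,\rho'$. Here $\|\cdot\|_\eta$ is the H\"older norm. In dimension one we call the sequence \emph{uniformly nonflat} if $\inf_{n,x}\sum_{k=1}^\ell|T_n^{(k)}(x)|>0$ for some $\ell$.

\begin{thm}\label{thm:1d}
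Let $T_1,T_2,\ldots$ be a bounded sequence of maps of the interval or the circle.
\begin{enumerate}[label=(\alph*)]
\item If it has logarithmic covering time, then it loses memory exponentially and satisfies the Gaussian concentration inequality \eqref{eq:gauss}.
\item Conversely, if it is topologically mixing, uniformly nonflat and loses memory exponentially, then it has logarithmic covering time.
\end{enumerate}
\end{thm}

Now let $T_n(x)=a_nx(1-x)$ on $[0,1]$, with $a_n\in[2,4]$, and let $v_n=T_n(1/2)$. The sequence is \emph{Collet--Eckmann} with constants $C_1\ge1$, $\lambda_1>1$ if
\begin{equation}\label{eq:CE}
|T_{n,n+k}'(v_n)|\ge C_1^{-1}\lambda_1^k\quad\text{for all }n\ge1,\ k\ge0 .
\end{equation}

\begin{thm}\label{thm:CE}
Consider a Collet--Eckmann sequence of logistic maps.
\begin{enumerate}[label=(\alph*)]
\item If it is topologically mixing, then it loses memory exponentially and satisfies \eqref{eq:gauss}.
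\item There is $\eps_0>0$, depending only on $C_1$ and $\lambda_1$, such that it is topologically mixing whenever $\inf_n a_n\ge4-\eps_0$.
\end{enumerate}
\end{thm}

Section~\ref{sec:disc} compares these results with earlier work. Section~\ref{sec:res} states the general theorems and deduces Theorems~\ref{thm:1d} and~\ref{thm:CE}. The remaining proofs occupy Sections~\ref{sec:mem},~\ref{sec:mom} and~\ref{sec:cov}.

\section{Discussion}\label{sec:disc}

\subsection{Theorems~\ref{thm:mem} and~\ref{thm:mom}}
Our starting point is the work of Korepanov and Lepp\"anen \cite{KL21}. They prove memory loss and moment bounds when every sequence of maps under consideration has a full branch Gibbs--Markov first return map to one fixed set. We assume no such structure and build a substitute for it.

For a single map, the closest results are those of Alves, Luzzatto and Pinheiro \cite{ALP05} and Gou\"ezel \cite{G06}, which build on \cite{ABV00}. They require a nondegenerate critical set and a tail bound on recurrence to it, in addition to a tail bound on expansion. From tails $n^{-\alpha}$ with $\alpha>1$ they obtain decay of correlations $n^{1-\alpha}$. Corollary~\ref{cor:one} needs neither condition on the critical set, and gives convergence to equilibrium at rate $n^{-\alpha}$ for every $\alpha>0$. The price is more smoothness, and \eqref{eq:mix} in place of transitivity.

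Because of the smoothness assumption, our theorems do not contain those of \cite{KL21}. For the intermittent maps there, with parameters at most $\gamma^*$, the counterpart of our $\alpha$ is $1/\gamma^*-1$. We do not obtain their faster rate $n^{-1/\gamma^*}$ for H\"older densities, nor the endpoint $q=2\alpha$ in Theorem~\ref{thm:mom}(a).

\subsection{Theorems~\ref{thm:1d} and~\ref{thm:CE}}
Exponential mixing of a single Collet--Eckmann map goes back to Keller and Nowicki \cite{KN92} and Young \cite{Y92}. Its equivalence with exponential shrinking of preimages is due to Nowicki and Sands \cite{NS98} for unimodal maps. For multimodal maps see Rivera-Letelier \cite{RL} and the earlier work \cite{PRL07}. Theorem~\ref{thm:1d} is a nonstationary version of this equivalence, with a different proof. Almost sure results for random unimodal maps are in \cite{ABRV23,BBM02}. We know of no earlier criterion for memory loss which applies to general deterministic sequences with critical points.

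Our hypotheses are uniform in time. They do not cover typical random sequences of logistic maps in which some critical orbits occasionally return very close to $1/2$. On the other hand, no slow variation of the parameters and no slow recurrence is needed.

\begin{rmk}
Here are uncountably many sequences to which Theorem~\ref{thm:CE} applies. In the metric $|dx|/\sqrt{x(1-x)}$, the map $ax(1-x)$ expands by the factor $2\bigl(1+(4-a)/(au^2)\bigr)^{-1/2}$, where $u=|1-2x|$. Suppose that $a_n\in[4-\eps,4-\eps/K]$ with $\eps$ small, and that all critical orbits satisfy $u\ge\sqrt\eps$. The factor is then at least $\sqrt3$, and the orbits stay $\eps/(4K)$ away from $0$ and $1$. So \eqref{eq:CE} holds with constants depending only on $K$.

Now take $q$ large and any sequence $q_n\in\{q,q+1\}$. Given the later parameters, one can choose $a_n$ so that the orbit of $1-v_n$ from time $n$ spends $q_n$ steps in $[0,1/3]$ and then stays in $[5/8,7/8]$. This forces $4-a_n\asymp4^{-q}$ with absolute constants. Backward induction and compactness give an infinite sequence of this kind.
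\end{rmk}

\subsection{The method}
We approximate high iterates by Taylor polynomials on small cubes, so that the cost of controlling distortion does not depend on the iterate. This idea is Yomdin's \cite{Yo87}. It was applied to Lebesgue typical orbits by Burguet \cite{Bu24} and Delplanque \cite{D24}, and Delplanque and Li \cite{DL26} approximate Jacobians by polynomials in higher dimension. Instead of counting reparametrizations, we use sublevel estimates to obtain a random walk on dyadic scales. Our coupling follows Young \cite{Y99}. The martingale argument follows \cite{CG12,GM14,KL21}, and the telescoping of pull-backs in Lemma~\ref{lem:pull} follows Graczyk and Smirnov \cite{GS98}.

\section{Abstract setup and results}\label{sec:res}

\subsection{Assumptions}
Let $X$ be a compact connected smooth Riemannian manifold of dimension $d$, possibly with boundary, and let $m$ be the normalized volume. Logarithms are to base $2$. For a linear map $M$ let $\sigma(M)=\min_{|v|=1}|Mv|$, and set
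\[
\Lambda_{s,t}(x)=\sum_{s<k\le t}\log\sigma\bigl(DT_k(T_{s,k-1}x)\bigr)\in[-\infty,\infty).
\]
We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The sequence is bounded. We fix $R\ge1$ with $\|DT_n\|\le2^R$ for all $n$.
\item\label{A2} The sequence is topologically mixing in the sense of \eqref{eq:mix}.
\item\label{A3} There are $\lambda,C_h>0$ such that
\[
m(\Lambda_{s,s+n}<\lambda n)\le C_h h(n)\quad\text{for all }s\ge0,\ n\ge1 .
\]
Here either $h(n)=n^{-\alpha}$ with $\alpha>0$, or $h(n)=\exp(-c_hn^\alpha)$ with $c_h>0$ and $\alpha\in(0,1]$.
\end{enumerate}
Since $h(n)\to0$, the critical sets are null, so all the maps are nonsingular.

We write $C,c$ for positive constants which depend only on $X$, the H\"older exponent $\eta$ and the data in the assumptions. We write $\tih(n)$ for $n^{-\alpha}$ in the first case of \ref{A3}, and for $\exp(-cn^\alpha)$ in the second, where $c$ may decrease from line to line.

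\subsection{Memory loss}
The two measures may be started at different times.

\begin{thm}\label{thm:mem}
Assume \ref{A1}--\ref{A3}. Let $\mu,\mu'$ be probability measures with $\eta$-H\"older densities $\rho,\rho'$. Then for all $s,s'\le t$ and $n\ge1$,
\[
\bigl|(T_{s,t+n})_*\mu-(T_{s',t+n})_*\mu'\bigr|\le C(\|\rho\|_\eta+\|\rho'\|_\eta)\,\tih(n).
\]
\end{thm}

\begin{cor}\label{cor:one}
If moreover $T_n=T$ for all $n$, then $T$ has a unique absolutely continuous invariant probability measure $\nu$, and $|T^n_*\mu-\nu|\le C\|\rho\|_\eta\tih(n)$.
\end{cor}

\begin{proof}
With $s=0$ and $s'=t$, the theorem shows that $T^n_*m$ is a Cauchy sequence. It also gives the stated rate of convergence to the limit $\nu$. Uniqueness follows because H\"older densities are dense in $L^1(m)$.
\end{proof}

\subsection{Moment bounds}
For $H\colon X^n\to\bR$ and $0\le k<n$, let $\Lip_k(H)$ be the Lipschitz constant of $H$ in the variable $x_k$, uniformly in the other variables. Let $V(H)=\sum_k\Lip_k(H)^2$. We regard $H$ as the random variable $H(x,T_{0,1}x,\ldots,T_{0,n-1}x)$. Examples are Birkhoff sums of time-dependent observables and their running maxima.

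\begin{thm}\label{thm:mom}
Assume \ref{A1}--\ref{A3} and let $\mu$ be a probability measure with bounded density. On $(X,\mu)$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $h(n)=n^{-\alpha}$ with $\alpha>1$, and $1\le q<2\alpha$, then $\|H-\bE H\|_q\le C\,V(H)^{1/2}$.
\item If $h(n)=e^{-c_hn}$, then for all $y>0$,
\begin{equation}\label{eq:gauss}
\mu(|H-\bE H|\ge y)\le C\exp\bigl(-cy^2/V(H)\bigr).
\end{equation}
\end{enumerate}
The constants may depend on $q$ and $\|d\mu/dm\|_\infty$, but not on $n$ or $H$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:1d}}
Part (a) follows from Theorems~\ref{thm:mem} and~\ref{thm:mom} and the next proposition, which is proved in Section~\ref{sec:cov}.

\begin{prop}\label{prop:cov}
If $d=1$, a bounded sequence with logarithmic covering time satisfies \ref{A3} with $h(n)=e^{-c_hn}$.
\end{prop}

For (b), and again later, we use the classical sublevel estimate (see \cite{CCW99}): if $k\ge1$ and $|u^{(k)}|\ge1$ on an interval, then on that interval
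\begin{equation}\label{eq:vdc}
\Leb(|u|\le y)\le C_ky^{1/k}.
\end{equation}

By uniform nonflatness, $X$ is covered by boundedly many intervals on each of which one of $T_n',\ldots,T_n^{(\ell)}$ is bounded away from zero. Hence $T_n$ has boundedly many critical points, and $m(|T_n'|<y)\le Cy^{1/\ell}$. This has two consequences for small $y>0$.

First, for measurable $E$,
\begin{equation}\label{eq:uac}
m(T_n^{-1}E)\le Cy^{1/\ell}+Cm(E)/y .
\end{equation}
Second, $(T_n)_*m$ is within $Cy^{1/\ell}$ in total variation of a probability measure whose density has Lipschitz norm at most $Cy^{-3}$. To see this, multiply $m$ by a $C/y$-Lipschitz cutoff which vanishes where $|T_n'|<y$ and near $\partial X$, then push forward and normalize.

Write $m_{s,t}=(T_{s,t})_*m$. Taking $y=e^{-c'(t-s)}$ with $c'$ small, memory loss gives $|m_{s-1,t}-m_{s,t}|\le Ce^{-c(t-s)}$. So there is $N_0$ such that $|m_{s,t}-m_{t-N_0,t}|\le1/2$ for all $s\le t-N_0$. Applying \eqref{eq:uac} $N_0$ times, we find $\delta>0$ such that $m_{t-N_0,t}(I)\le1/4$ for all intervals $I$ with $|I|\le\delta$.

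An interval $U$ carries a probability measure $\mu$ whose density has Lipschitz norm at most $C|U|^{-2}$. If $t-s\ge C(1+\log(1/|U|))$, then $|(T_{s,t})_*\mu-m_{t-N_0,t}|\le1$. Hence $m_{t-N_0,t}(T_{s,t}U)\ge1/2$, and so $|T_{s,t}U|>\delta$. By \eqref{eq:mix}, the image contains $\Omega$ from $N(\delta/2)$ steps later onwards. \qed

\subsection{Proof of Theorem~\ref{thm:CE}}
By Theorem~\ref{thm:1d}(a), it is enough to show in both cases that the covering time is logarithmic.

Regard the $T_n$ as maps of $\bR$. A \emph{pull-back} of an open interval $I$ from time $t$ to time $s$ is a component $I_s$ of $T_{s,t}^{-1}I$. It determines components $I_i\supset T_{s,i}I_s$ of $T_{i,t}^{-1}I$ for $s\le i\le t$. We call it \emph{critical} if $1/2\in I_i$ for some $s\le i<t$.

If the pull-back is not critical, there is an inverse branch $\phi\colon I\to I_s$. The maps have negative Schwarzian derivative, so $|\phi'|^{-1/2}$ is positive and concave. Hence, if $I=B(y,r)$ and $z\in I$,
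\begin{equation}\label{eq:koebe}
|\phi'|\le16|\phi'(z)|\quad\text{on the convex hull of $z$ and }B(y,r/2).
\end{equation}
Fix $\delta\in(0,1/4]$. Let $F(n)$ be the supremum of the lengths of pull-backs, over $n$ steps and from any time, of intervals of radius at most $\delta$.

\begin{lem}\label{lem:pull}
There are $\lambda_*>1$ and $\eps_1>0$, depending only on $C_1,\lambda_1,\delta$, such that every pull-back $W$ over $n$ steps of an interval of radius $\eps_1$ satisfies
\[
|W|\le\tfrac12\max_{0\le k\le n}\lambda_*^{-(n-k)}F(k).
\]
\end{lem}

\begin{proof}
Consider a pull-back $W$ of $B(y,\rho)$ from time $t$ to time $s$, and the pull-back $I_s\supset W$ of $I=B(y,r)$, where $2\rho\le r\le\delta$. If $I_s$ is not critical, \eqref{eq:koebe} gives
\begin{equation}\label{eq:noncrit}
|W|\le16(\rho/r)F(t-s).
\end{equation}

Otherwise let $i<t$ be the last time with $1/2\in I_i$. Put $z=T_{i+1,t}v_{i+1}\in I$ and $D=|T_{i+1,t}'(v_{i+1})|$. By \eqref{eq:koebe}, the set $T_{s,i+1}W$ lies within $32r/D$ of $v_{i+1}$. So $W$ is contained in a pull-back of $B(1/2,\rho')$ from time $i$, where $\rho'=5(r/D)^{1/2}$. By \eqref{eq:CE},
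\begin{equation}\label{eq:first}
\rho'\le Cr^{1/2}\lambda_1^{-(t-i)/2}.
\end{equation}

If $y=1/2$ we can do better. Then $|T_{t+1}'(z)|\le8r$, so \eqref{eq:CE} gives $8rD\ge C_1^{-1}\lambda_1^{t-i}$. This implies $\rho'\le Cr\lambda_1^{-(t-i)/2}$. Since $D\le4^{t-i}$, it also implies $\lambda_1^{-(t-i)/4}\le Cr^\beta$ with $\beta=(\log\lambda_1)/8$. Choose $\kappa\in(0,1/2)$ with $(1-\kappa)(1+\beta)>1$, and take $r=\rho^{1-\kappa}$. For all sufficiently small $\rho$ we obtain
\begin{equation}\label{eq:next}
\rho'\le\rho\,\lambda_1^{-(t-i)/4}.
\end{equation}

Now start with $\rho=\eps_1$ and $r=\eps_1^{1/2}$. If the enlarged pull-back is not critical, \eqref{eq:noncrit} suffices. Otherwise apply \eqref{eq:first} once, and then \eqref{eq:next} repeatedly, until the enlarged pull-back is not critical. If $k$ steps remain at that point, the current radius is $\rho\le C\eps_1^{1/4}\lambda_1^{-(n-k)/4}$, and \eqref{eq:noncrit} gives $|W|\le16\rho^\kappa F(k)$. Take $\lambda_*=\lambda_1^{\kappa/4}$ and $\eps_1$ small.
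\end{proof}

Outside $[0,1]$ the maps expand by at least $2$, and $\bR\setminus[0,1]$ is forward invariant. So the part outside $[0,1]$ of a pull-back in the definition of $F(n)$ has length at most $4\delta2^{-n}$. In particular, $F$ is bounded.

Suppose that
\begin{equation}\label{eq:FN}
F(N)\le\eps_1\quad\text{for some }N\ge1 .
\end{equation}
Then Lemma~\ref{lem:pull} gives $F(n+N)\le\frac12\max_{k\le n}\lambda_*^{-(n-k)}F(k)$. Choose $\lambda_2\in(1,\lambda_*]$ with $\lambda_2^N\le2$. By induction, $F(n)\le C\lambda_2^{-n}$. Hence for intervals $U\subset[0,1]$,
\begin{equation}\label{eq:grow}
|T_{s,s+n}U|\ge\delta\quad\text{whenever }n\ge C(1+\log(1/|U|)).
\end{equation}

In case (a), choose $\delta$ so that $\Omega$ lies in no interval of radius $\delta$. By \eqref{eq:mix}, for large $N$ the pull-backs defining $F(N)$ meet $[0,1]$ in length at most $\eps_1/2$. So \eqref{eq:FN} holds, and \eqref{eq:grow} with \eqref{eq:mix} gives logarithmic covering time.

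In case (b), take $\delta=1/8$ and $\Omega=(1/4,3/4)$. The map $4x(1-x)$ is conjugate to the tent map. So there is $N$, with $4\delta2^{-N}\le\eps_1/2$, such that its $N$-th iterate maps every subinterval of $[0,1]$ of length $\min\{\eps_1/2,\delta\}$ onto $[0,1]$. If $\eps_0$ is small, then by continuity each $T_{s,s+N}$ maps each such interval over $\Omega$. This gives \eqref{eq:FN}, and with \eqref{eq:grow} it gives logarithmic covering time. \qed

\section{Proof of Theorem~\ref{thm:mem}}\label{sec:mem}

The proof has four steps.
\begin{enumerate}
\item \emph{One block, Lemma~\ref{lem:step}.} We cut a dyadic cell into pieces which a block of about $p$ maps sends onto dyadic cells with bounded distortion. The loss of scale caused by cutting has exponential tails which do not depend on $p$.
\item \emph{Excursions, Lemma~\ref{lem:exc}.} For large $p$ this loss is negligible compared with expansion. So an orbit stays in small cells for a long time only if it fails to expand.
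\item \emph{Occupation times, Lemma~\ref{lem:occ}.} With high probability, the cells are large most of the time.
\item \emph{Coupling, Proposition~\ref{prop:coup}.} Whenever two orbits are in large cells simultaneously, we match a fixed fraction of the mass.
\end{enumerate}
Fix an integer $r\ge2$, to be specified later, and let $\kappa=1/(2r)$. The letter $A$ denotes constants which depend only on $X$, $r$, $\eta$ and the charts below. It is essential that they do not depend on $p$.

\subsection{Cells and branches}
Fix finitely many smooth embeddings of $[0,1]^d$ in $X$ whose images cover $X$ and have disjoint interiors. Such embeddings exist: take a smooth triangulation \cite{Mu66} and split each simplex into the $d+1$ parts on which a given barycentric coordinate is the largest. Each part is a projective image of a cube.

A \emph{cell of level $j$} is the image of an open dyadic cube of side $2^{-j}$. Any two cells are nested or disjoint. Rescaling identifies each cell $Q$ with $(0,1)^d$, and we write $d_Q$ for the resulting Euclidean metric. On a cell of level $j$, the Riemannian metric is within a factor $A$ of $2^{-j}d_Q$.

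Fix integers $p$ and $j_0$. A \emph{block} is a map $G=T_{s,t}$ with $p\le t-s<2p$. Put $Y=\log\sigma(DG)$ and $Y^-=\max\{-Y,0\}$, and note that $Y\le2pR$. Let $Q$ be a cell of level at least $j_0$. A \emph{branch} of $G$ into $Q$ is a smooth map $\phi\colon Q'\to Q$, where $Q'$ is a cell of level at least $j_0$, such that $G\circ\phi=\mathrm{id}$ and:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\phi$ is $\frac12$-Lipschitz from $d_{Q'}$ to $d_Q$;
\item\label{B2} $\log\Jac\phi$ is $1$-Lipschitz for $d_{Q'}$, where $\Jac$ is the Riemannian Jacobian;
\item\label{B3} the oscillation of $Y\circ\phi$ is at most $2+\log d$.
\end{enumerate}
If the images of two branches meet, then their domains are nested, and by uniqueness of lifts one branch extends the other. So the images of the \emph{maximal} branches are disjoint.

\begin{lem}\label{lem:sub}
Let $u\in C^r([0,1]^d)$ have all derivatives of order $r$ bounded by $\eps\in(0,1]$. There is a function $\xi\ge0$ with $\int2^{\kappa\xi}\le A$ and the following property. For almost every $x$ with $u(x)\ne0$, define $s=s(x)$ by
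\[
\log(1/s)=\xi(x)+\tfrac1r\log^+(1/|u(x)|).
\]
Then the ball $B(x,s)$ lies in $(0,1)^d$, and on it $u\neq0$ and $|\nabla\log|u||\le1/s$.

There is $A_0=A_0(d,r)$ such that if $\sup|u|\ge A_0\eps$, then $u\ne0$ almost everywhere and the term with $\log^+$ can be omitted.
\end{lem}

\begin{proof}
Suppose first that $\sup|u|\ge A_0\eps$, and normalize so that $\sup|u|=1$. If $A_0$ is large, the Taylor polynomial of degree $r-1$ at any point $y$ is within $1/2$ of $u$ on the cube. So its supremum norm lies in $[1/2,3/2]$.

All norms on polynomials of degree less than $r$ are equivalent. Hence $\|u\|_{C^r}\le A$, and at each $y$ there are $0\le k<r$ and a unit vector $v$ with $|\partial_v^ku(y)|\ge1/A$. After increasing $A$, this bound persists within distance $1/A$ of $y$. By \eqref{eq:vdc} and Fubini's theorem, $\Leb(|u|<z)\le Az^{1/r}$ for $z>0$.

Let $s(x)$ be a small constant times the minimum of $|u(x)|$ and the distance from $x$ to the boundary. On $B(x,s)$ we have $|u|\ge|u(x)|/2$ and $|\nabla u|\le A$. So $\xi=\log(1/s)$ has the required properties.

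In general, consider the maximal dyadic subcubes on which $\sup|u|\ge A_0\eps2^{-ri}$, where $2^{-i}$ is the side of the subcube. Almost every $x$ with $u(x)\ne0$ lies in one, with $i\le A+\frac1r\log^+(1/|u(x)|)$. Apply the first case to each subcube after rescaling, and add $A$ to $\xi$. This suffices, since the conclusion remains true when $s$ is decreased.
\end{proof}

\begin{lem}\label{lem:step}
Suppose that $j_0$ is large enough in terms of $p$. Let $G$ be a block and $Q$ a cell of level $j\ge j_0$. The images of the maximal branches cover $Q\cap\{Y>-\infty\}$ up to a null set. There is a function $\xi\ge0$, constant on each image, with $\int_Q2^{\kappa\xi}\,dm\le A\,m(Q)$, such that on the image of a maximal branch whose domain has level $j'$,
\begin{equation}\label{eq:step}
j-2pR-A\le j'\le\max\Bigl\{j_0,\ j-Y+\frac{2d}{r}Y^-+\xi\Bigr\}.
\end{equation}
There is $K_p$, independent of $j_0$, such that if $d=1$ and $\sup_Q|G'|^2\ge K_p2^{-rj}$, then $Y>-\infty$ almost everywhere on $Q$ and the term with $Y^-$ can be omitted.
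\end{lem}

\begin{proof}
Let $u_1$ and $u_2$ be the elementary symmetric functions of degrees $d$ and $d-1$ in the eigenvalues of $DG^*DG$. Thus $u_1=(\Jac G)^2$, and $u_2=1$ if $d=1$. Both functions are smooth. With $\sigma=\sigma(DG)$ they satisfy
\[
\sigma^2/d\le u_1/u_2\le\sigma^2,\qquad \log^+(1/u_i)\le2dY^- .
\]
In the chart of $Q$, their derivatives of order $r$ are at most $K_p'2^{-rj}$, where $K'_p$ depends on $p$. This is at most $1/A_0$ when $j_0$ is large.

Apply Lemma~\ref{lem:sub} to both functions. For almost every $x$ with $Y(x)>-\infty$, we get a $d_Q$-ball $U=B(x,s)$ on which $|\nabla\log u_i|\le1/s$ for $i=1,2$. Its radius satisfies
\[
\log(1/s)\le\xi_0(x)+\frac{2d}{r}Y^-(x),\qquad\text{where}\quad\int_Q2^{\kappa\xi_0}\,dm\le A\,m(Q).
\]
The oscillation of $Y$ on $U$ is at most $2+\log d$.

Let $j''$ be the least integer at least $j_0$ with $2^{-j''}\le A_1^{-1}s\,2^{Y(x)-j}$, where $A_1$ is a large constant of type $A$. For almost every such $x$, the point $G(x)$ lies in a cell $Q''$ of level $j''$. In the charts of $Q$ and $Q''$, at points of $U\cap G^{-1}Q''$,
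\[
\|(DG)^{-1}\|\le A\,2^{j-j''-Y(x)}\le s/(2\sqrt d).
\]
So every straight segment from $G(x)$ in $Q''$ lifts to a path from $x$ of length at most $s/2$. As $Q''$ is convex, these lifts define a smooth inverse $\phi\colon Q''\to U$, and it is $s/2$-Lipschitz. Since $\log\Jac\phi=-\frac12\log u_1\circ\phi$, the map $\phi$ is a branch.

The maximal branch extending $\phi$ has level $j'\le j''$. This proves the upper bound in \eqref{eq:step} almost everywhere, with $\xi_0+A$ in place of $\xi$. By \ref{B3}, it holds everywhere on each image if we take for $\xi$ the essential infimum of $\xi_0$ over that image, plus a constant $A$. Put $\xi=0$ elsewhere.

The lower bound holds because $G$ maps a subset of $Q$ onto a cell of level $j'$, and $\|DG\|\le2^{2pR}$. The last statement follows from the last statement of Lemma~\ref{lem:sub}, with $K_p=A_0K_p'$.
\end{proof}

\subsection{The process of scales}\label{sec:proc}
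Choose $L$ with $2^{-\eta}L+\sqrt d\le L-1$. A measure on a cell $Q$ is \emph{regular} if its density with respect to $m$ is positive and the logarithm of the density is $\eta$-H\"older for $d_Q$ with constant $L$. Restrict a regular measure on $Q$ to the image of a branch and push it forward by $G$. By \ref{B1} and \ref{B2}, the result is regular, with constant $L-1$. A probability measure on $X$ is \emph{regular} if its restriction to each cell of level $j_0$ is regular or zero.

A \emph{grid} is a sequence of times $t_0<t_1<\cdots$ with $p\le t_i-t_{i-1}<2p$. Given a grid, let $x_0$ have a regular distribution $\bP$, and put $G_i=T_{t_{i-1},t_i}$ and $x_i=G_i(x_{i-1})$. Let $Q_0$ be the cell of level $j_0$ containing $x_0$. Inductively, take the maximal branch of $G_i$ into $Q_{i-1}$ whose image contains $x_{i-1}$, and let $Q_i$ be its domain. Let $J_i$ be the level of $Q_i$. Let $\cF_i$ be the $\sigma$-algebra generated by $Q_0$ and the first $i$ branches.

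Each atom of $\cF_i$ is mapped diffeomorphically onto $Q_i$, and the law of $x_i$ given $\cF_i$ is regular on $Q_i$. Let $Y_i$ and $\xi_i$ be the values at $x_{i-1}$ of the functions $Y$ and $\xi$ from Lemma~\ref{lem:step}. Then $\xi_i$ is $\cF_i$-measurable and $\bE(2^{\kappa\xi_i}\mid\cF_{i-1})\le A$. So, given $\delta>0$, for all sufficiently large $p$ and every stopping time $a$,
\begin{equation}\label{eq:xi}
\bP(\xi_{a+1}+\cdots+\xi_{a+n}\ge\delta pn\mid\cF_a)\le(A2^{-\kappa\delta p})^n\le2^{-n}.
\end{equation}

An index $i$ is a \emph{renewal} if $J_i=j_0$. An \emph{excursion} is an interval $[a,b)$ between successive renewals. Let $\tau(i)$ be the length of the excursion containing $i$. The lower bound in \eqref{eq:step} gives
\begin{equation}\label{eq:Jtau}
J_i\le j_0+(2pR+A)\,\tau(i).
\end{equation}

So far we have used only \ref{A1} and the fact that the critical sets are null. For the rest of this section and the next, we choose the parameters in the following order. First take $r\ge32dR/\lambda$, then $p$ so that \eqref{eq:xi} holds with $\delta=\lambda/8$, and then $j_0$.

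\begin{lem}\label{lem:exc}
Let $K\ge\max\{2,8R/\lambda\}$ be an integer, and let the stopping time $a$ be a renewal. Given $\cF_a$, the probability that an excursion longer than $Kn$ starts in $[a,a+n)$ is at most $C\tih(n)$.
\end{lem}

\begin{proof}
Let $e=a+Kn$. By \eqref{eq:xi}, outside an event of conditional probability at most $2^{-n}$ we have $\sum_{a<i\le e}\xi_i\le\lambda pKn/8$.

Suppose that such an excursion starts at $b$. Then $J_i>j_0$ for $b<i\le e$. Sum \eqref{eq:step} over these $i$, using $Y_i^-\le2pR-Y_i$:
\[
\Bigl(1+\frac{2d}r\Bigr)\sum_{b<i\le e}Y_i\le\frac{4dR}{r}\,pKn+\sum_{b<i\le e}\xi_i\le\frac{\lambda pKn}4 .
\]
Also $\sum_{a<i\le b}Y_i\le2pRn\le\lambda pKn/4$. Since $\sigma$ is supermultiplicative,
\[
\Lambda_{t_a,t_e}(x_a)\le\sum_{a<i\le e}Y_i\le\lambda pKn/2<\lambda(t_e-t_a).
\]
The conditional law of $x_a$ has density at most $C$, so \ref{A3} completes the proof.
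\end{proof}

In particular, all excursions are finite almost surely. Conditioning on the first renewal in a window, we obtain the same bound for any deterministic window of $n$ indices.

\begin{lem}\label{lem:occ}
There is $\ell_0$ such that for all $w\ge0$ and $n\ge1$:
\begin{enumerate}[label=(\alph*)]
\item $\bP(\tau(w)>n)\le C\tih(n)$;
\item $\bP\bigl(\#\{w\le i<w+n:\tau(i)>\ell_0\}>n/4\bigr)\le C\tih(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $n$ is large. If $2^kn<\tau(w)\le2^{k+1}n$, then the excursion starts in one of $O(K)$ windows of length $\lfloor2^kn/K\rfloor$. Lemma~\ref{lem:exc} and summation over $k\ge0$ give (a).

Let $Z$ be the total length of the excursions longer than $\ell_0$ which start in $[w,w+n)$. By (a), to prove (b) it suffices to bound $\bP(Z>n/8)$.

\emph{Stretched exponential case.} Let $\tau_1,\tau_2,\ldots$ be the lengths of the successive excursions which start at or after $w$. Put $Z_k=\min\{\tau_k,n\}1_{\tau_k>\ell_0}$ and $z=c'n^{\alpha-1}$, so that $zZ_k\le c'\tau_k^\alpha$. Take $c'$ small and then $\ell_0$ large. Conditionally on the past at the start of the $k$-th excursion, Lemma~\ref{lem:exc} gives
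\[
\bE e^{zZ_k}\le1+z\,\bE\bigl(\tau_ke^{c'\tau_k^\alpha}1_{\tau_k>\ell_0}\bigr)\le e^{z/16}.
\]
Hence $\bP(Z>n/8)\le\bP(Z_1+\cdots+Z_n>n/8)\le e^{-zn/16}=\exp(-c'n^\alpha/16)$.

\emph{Polynomial case.} Let $\ell_0=K2^{k_0}$, and let $\eps\le2^{-8}$. The probability that an excursion longer than $K\eps n$ starts in $[w,w+n)$ is at most $C_\eps n^{-\alpha}$. For $k_0\le k\le\log(\eps n)$, let $N_k$ count the excursions which start in $[w,w+n)$ and have length in $(K2^k,K2^{k+1}]$.

Cover $[w,w+n)$ by at most $2n2^{-k}$ disjoint windows of length $2^k$. At most one such excursion starts in each window. The probability that one starts in each of $l$ prescribed windows is at most $(C2^{-\alpha k})^l$. Indeed, at the first renewal in the last of these windows the earlier excursions have ended, so we can apply Lemma~\ref{lem:exc} and use induction.

Set
\[
y_k=n2^{-k}\bigl(2^{-\alpha k/2}+(2^k/n)^{1/2}\bigr).
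\]
For $k_0$ large, a union bound over sets of $\lceil y_k\rceil$ windows gives
\[
\bP(N_k\ge y_k)\le\bigl(Cn2^{-k}2^{-\alpha k}/y_k\bigr)^{y_k}\le2^{-(\alpha k/4)(n2^{-k})^{1/2}}.
\]
This is at most $n^{-2\alpha}$ if $2^k\ge\sqrt n$, because $n2^{-k}\ge2^8$. It is at most $2^{-\alpha n^{1/4}/4}$ otherwise. So the sum over $k$ is at most $Cn^{-\alpha}$.

Outside all these events,
\[
Z\le\sum_kK2^{k+1}y_k\le C_\alpha Kn\bigl(2^{-\alpha k_0/2}+\sqrt\eps\bigr).
\]
This is at most $n/8$ for $k_0$ large and $\eps$ small.
\end{proof}

\subsection{Coupling}
Let $j_1=j_0+(2pR+A)\ell_0$. By \eqref{eq:Jtau}, $\tau(i)\le\ell_0$ implies $J_i\le j_1$.

\begin{lem}\label{lem:meet}
There are $N$ and $j_2$ with the following property. Take any $N$ consecutive blocks and any cells $Q,Q'$ with levels in $[j_0,j_1]$. Then there are compositions of $N$ maximal branches $\phi\colon D\to Q$ and $\phi'\colon D'\to Q'$ such that $D$ and $D'$ are nested and have levels at most $j_2$. Moreover $m(\phi D),m(\phi'D')\ge c$.
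\end{lem}

\begin{proof}
Let $T$ be the composition of the blocks, and let $s$ be its initial time. By \ref{A2} we can choose $N$ so that $T(Q)\cap T(Q')\supset\Omega$.

Run the process of scales from the normalized volume on $Q$. By \eqref{eq:step}, $J_N\le j_1+\sum_{i\le N}(CY_i^-+\xi_i)$. The $\xi_i$ have exponential tails. If $Y_i<-y$ for some $i\le N$, with $y$ large, then $\Lambda_{s,s+n}<0$ for $n=\lfloor y/R\rfloor$. By \ref{A3} this has probability at most $Ch(n)$. So $\bP(J_N>j_2)\to0$ as $j_2\to\infty$, uniformly in the blocks and in $Q$.

The Jacobian of $T$ is bounded by $2^{2pRNd}$. So for large $j_2$, the points of $Q$ where $J_N$ is undefined or exceeds $j_2$ have an image of volume less than $m(\Omega)/2$. The same holds for $Q'$. Choose a point of $\Omega$ outside both images. Its preimages in $Q$ and $Q'$ give the required branches. The volume bound follows from the bound on the Jacobian.
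\end{proof}

\begin{prop}\label{prop:coup}
If $\mu,\mu'$ are regular probability measures, $s,s'\le t$ and $n\ge1$, then
\[
\bigl|(T_{s,t+n})_*\mu-(T_{s',t+n})_*\mu'\bigr|\le C\tih(n).
\]
\end{prop}

\begin{proof}
Choose grids starting at $s$ and $s'$ which both continue with $t+p,t+2p,\ldots$. Reindex so that $t_i=t+(i+1)p$ for $i\ge0$. Run the two processes under $\bP=\mu\times\mu'$, and let $\cF_i$ now denote the product filtration.

Call $i\ge0$ \emph{ready} if both levels at $i$ are at most $j_1$. By Lemma~\ref{lem:occ}(b), outside an event of probability $C\tih(n)$ at least $n/2$ of the indices in $[0,n)$ are ready. Let $\nu_1$ be the first ready index, and let $\nu_{k+1}$ be the first ready index at least $\nu_k+N$.

Give products of cells the maximum metric. Call a measure on such a product regular if the logarithm of its density is $\eta$-H\"older with constant $2L$. Passing through a pair of branches improves this constant to $2L-1$. We construct measures $\bP=\bP_0\ge\bP_1\ge\cdots$ such that the restriction of $\bP_i$ to each atom of $\cF_i$ has a regular image at time $t_i$.

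The measure $\bP_i$ differs from $\bP_{i-1}$ only where $i=\nu_k+N$ for some $k$. Take an atom of $\cF_{i-N}$ on which $\nu_k=i-N$, and let $M$ be its $\bP_{i-N}$-mass. On this atom $\bP_{i-1}=\bP_{i-N}$. Lemma~\ref{lem:meet} selects inside it an atom of $\cF_i$ with image $D\times D'$. The image of $\bP_{i-1}$ there has a density $\Phi\ge cM$ whose logarithm has H\"older constant $2L-1$.

Let $g$ be a probability density supported in the smaller of $D$ and $D'$, with Lipschitz norm at most $C$. Define $\bP_i$ by replacing $\Phi(y,y')$ with
\[
\Phi(y,y')-\theta M g(y)g(y').
\]
For a sufficiently small constant $\theta>0$, the result is regular. We have removed the fraction $\theta$ of the mass of the original atom, and the removed part has equal marginals at time $t_i$.

It follows that the total variation distance at time $t_n$ is at most $2\bP_n(X\times X)$. By induction on $k$,
\[
\sum_i\bP_i(\nu_k+N=i)\le(1-\theta)^k,
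\qquad\text{and hence}\qquad
\bP_n(\nu_k+N\le n)\le(1-\theta)^k .
\]
The intervals $[\nu_k,\nu_k+N)$ cover all ready indices. So if $n/2$ indices in $[0,n)$ are ready, then $\nu_k+N\le n$ for $k=\lfloor n/(2N)\rfloor-1$. As $\bP_n\le\bP$, for large $n$ we obtain
\[
\bP_n(X\times X)\le(1-\theta)^{n/(2N)-2}+C\tih(n).
\]
Pushing forward does not increase total variation, so the bound extends to times off the grid.
\end{proof}

To finish the proof of Theorem~\ref{thm:mem}, let $\mu$ have H\"older density $\rho$. For $M=C\|\rho\|_\eta$, the measure $\tilde\mu=(\mu+Mm)/(1+M)$ is regular, and $\mu-m=(1+M)(\tilde\mu-m)$. So Proposition~\ref{prop:coup} compares $\mu$ with $m$, both started at time $s$. It likewise compares $\mu'$ with $m$, both started at time $s'$, and it compares the two copies of $m$ with each other. \qed

\section{Proof of Theorem~\ref{thm:mom}}\label{sec:mom}

Both estimates pass from $m$ to any measure with bounded density, at the cost of a change of constants. So let $\bP=m$, and use the grid $t_i=ip$.

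The $p$ states starting at time $t_i$ are Lipschitz functions of $x_i$. We may therefore regard $H$ as a function of $x_0,x_1,\ldots$, with separate Lipschitz constants $\ell_i$ satisfying $\sum_i\ell_i^2\le CV(H)$. Put
\[
w_i=\sum_j\ell_j\,\tih(|i-j|+1).
\]
In both cases $\tih$ is summable, so $\sum_iw_i^2\le C\sum_i\ell_i^2$ and $\sup_iw_i\le C\sup_i\ell_i$.

\subsection{Martingale increments}
Let $0=b_0<b_1<\cdots$ be the renewals, and set $b_{-1}=0$. Let $\cG_k=\cF_{b_k}$ for $k\geq0$, and let $\cG_{-1}$ be trivial. Put $\Delta_k=\bE(H\mid\cG_k)-\bE(H\mid\cG_{k-1})$. By \ref{B1}, on an atom of $\cF_b$ the point $x_i$ varies by at most $C2^{-(b-i)}$ for $i\le b$. Hence $H-\bE H=\sum_{k\ge0}\Delta_k$.

\begin{lem}\label{lem:inc}
For all $k\ge0$, $\ |\Delta_k|\le C\sum_{b_{k-1}\le i\le b_k}w_i$.
\end{lem}

\begin{proof}
Take atoms $P\supset P'$ of $\cG_{k-1}$ and $\cG_k$. Let $a$ and $b$ be the values of $b_{k-1}$ and $b_k$ on $P'$, and let $z_0,z_1,\ldots$ be the orbit of a point of $P'$. Replacing $x_i$ by $z_i$ for all $i<b$ changes $H$ on $P$ by at most
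\[
C\sum_{i<a}\ell_i2^{-(a-i)}+C\sum_{a\le i<b}\ell_i .
\]
The resulting function is a constant plus $\sum_{i\ge b}g_i$, where
\[
g_i=H(z_0,\ldots,z_{i-1},x_i,x_{i+1},\ldots)-H(z_0,\ldots,z_i,x_{i+1},\ldots).
\]
Along an orbit $g_i$ is a function of $x_i$ alone, and $|g_i|\le\ell_i\diam X$.

The law of $x_a$ given $P$ and the law of $x_b$ given $P'$ are both regular probability measures. By Proposition~\ref{prop:coup}, the two conditional expectations of $g_i$ differ by at most $C\ell_i\tih(i-b+1)$. Summing over $i\ge b$ contributes $Cw_b$.
\end{proof}

\subsection{Polynomial case}
We may assume that $q\ge2$. By Lemma~\ref{lem:inc} and the Cauchy--Schwarz inequality,
\[
\sum_k\Delta_k^2\le C\sum_iw_i^2\bigl(\tau(i)+\tau(i-1)\bigr),
\]
where $\tau(-1)=1$. By Lemma~\ref{lem:occ}(a), $\sup_i\|\tau(i)\|_{q/2}\le C$, since $q/2<\alpha$. Burkholder's inequality \cite{B73} states that $\|\sum_k\Delta_k\|_q^2\le C_q\|\sum_k\Delta_k^2\|_{q/2}$. Together with Minkowski's inequality, this gives $\|H-\bE H\|_q^2\le C\sum_iw_i^2\le CV(H)$.

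\subsection{Exponential case}
Given $\cG_{k-1}$, the length $l=b_k-b_{k-1}$ has tails $Ce^{-cn}$, by Lemma~\ref{lem:exc}. Suppose first that $\sup_i\ell_i\le\eps$, where $\eps$ is a constant so small that Lemma~\ref{lem:inc} gives $|\Delta_k|\le c(l+1)/2$. With $a=b_{k-1}$,
\begin{align*}
\bE(e^{\Delta_k}\mid\cG_{k-1})
&\le1+\bE(\Delta_k^2e^{|\Delta_k|}\mid\cG_{k-1})
\le1+C\sum_{n\ge0}e^{-cn/2}(n+1)\sum_{i=a}^{a+n}w_i^2\\
&\le\exp\Bigl(C\sum_{i\ge a}e^{-c(i-a)/4}w_i^2\Bigr).
\end{align*}
The exponents are $\cG_{k-1}$-measurable, and their sum over $k$ is at most $C\sum_iw_i^2$. By the supermartingale property and Fatou's lemma,
\begin{equation}\label{eq:mgf}
\bE e^{H-\bE H}\le\exp\Bigl(C\sum_i\ell_i^2\Bigr).
\end{equation}

For general $H$, freeze the variables with $\ell_i>\eps$ at a fixed point of $X$. This changes $H$ by at most $\eps^{-1}\diam X\sum_i\ell_i^2$, so \eqref{eq:mgf} still holds with a larger $C$. Applying it to real multiples of $H$ and optimizing gives \eqref{eq:gauss}. \qed

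\section{Proof of Proposition~\ref{prop:cov}}\label{sec:cov}

Here $d=1$, and we do not assume \ref{A3}. By hypothesis there is $C_0$ such that for every interval $U$,
\begin{equation}\label{eq:cover}
T_{s,t}U\supset\Omega\quad\text{whenever }t-s\ge C_0\bigl(1+\log(1/|U|)\bigr),
\end{equation}
where $X$ has length one.

First we show that the compositions are not flat, with an exponent independent of their length. Let $n=\lceil C_0(1+\log(1/|U|))\rceil$. If $t-s\ge n$, then $|T_{s,t}U|\ge m(\Omega)$. Otherwise $m(\Omega)\le|T_{s,s+n}U|\le2^{Rn}|T_{s,t}U|$. In both cases
\[
|T_{s,t}U|\ge c|U|^{\gamma},\qquad\gamma=RC_0 .
\]
So $\sup_Q|G'|^2\ge c2^{-2\gamma j}$ for every block $G$ and every cell $Q$ of level $j$.

Choose $r>\max\{2,2\gamma\}$, then $p$ so that \eqref{eq:xi} holds with $\delta=1/(2C_0)$, and then $j_0$ large. The last statement of Lemma~\ref{lem:step} now applies to all cells of level at least $j_0$. Hence the critical sets are null, the process of Section~\ref{sec:proc} is defined, and
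\begin{equation}\label{eq:step1}
J_i\le\max\{j_0,\ J_{i-1}-Y_i+\xi_i\}.
\end{equation}
We also take $j_0$ so large that these cells are shorter than $m(\Omega)$.

Let $a$ be a renewal and let $e>a$. The branches with indices $a+1,\ldots,e$ compose to a map $\phi\colon Q_e\to Q_a$. The interval $U=\phi(Q_e)$ has image $Q_e$, which does not contain $\Omega$. So \eqref{eq:cover} gives $|U|\le2^{1-(t_e-t_a)/C_0}$. By \ref{B1} and \ref{B2}, the oscillation of $\log|\phi'|$ is at most $2$, so $|U|\ge A^{-1}2^{-J_e-Y_{a+1}-\cdots-Y_e}$. Therefore
\begin{equation}\label{eq:low}
\Lambda_{t_a,t_e}(x_a)=\sum_{a<i\le e}Y_i\ge\frac{t_e-t_a}{C_0}-J_e-A .
\end{equation}

Suppose that there is no renewal in $(a,e]$. Then \eqref{eq:step1} gives $J_e\le j_0-\sum_{a<i\le e}Y_i+\sum_{a<i\le e}\xi_i$. Combining this with \eqref{eq:low}, the terms $J_e$ and $Y_i$ cancel, and
\[
\sum_{a<i\le e}\xi_i\ge\frac{p(e-a)}{C_0}-j_0-A .
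\]
By \eqref{eq:xi}, the excursion starting at $a$ is longer than $n$ with conditional probability at most $C2^{-n}$. Summing over the possible starting points, $\bP(\tau(i)>n)\le C2^{-n/2}$ for all $i$. By \eqref{eq:Jtau},
\[
\bP(J_i>y)\le Ce^{-cy}\quad\text{for all }i\text{ and }y\ge0 .
\]

Finally, given $s$ and $n\ge p$, take $\bP=m$ and a grid with $t_0=s$ and $t_e=s+n$ for some $e$. By \eqref{eq:low} with $a=0$,
\[
m\Bigl(\Lambda_{s,s+n}<\frac n{2C_0}\Bigr)\le\bP\Bigl(J_e>\frac n{2C_0}-A\Bigr)\le Ce^{-cn}.
\]
This is \ref{A3} with $\lambda=1/(2C_0)$. \qed

\end{document}
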